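# The mean field Ising $p$-spin glass: the exponential rate of the equilibrium correlation time at large $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium Metropolis dynamics of the fully connected Ising $p$-spin glass with binary couplings. Simulations at $p=3$ indicate that the correlation time of $N$ spins obeys $\ln\tau\propto N$. We prove matching upper and lower bounds that determine the coefficient for large $p$, in closed form, from the dynamical temperature into the spin glass phase. The coefficient is an Arrhenius term minus an explicit entropy of exit points.

## Introduction

A mean field glass of finite size relaxes at low temperature by rare activated events. The rate of these events is hard to compute, because it depends on whole paths in configuration space, about which thermodynamics says little.

Billoire, Giomi and Marinari [1] measured the equilibrium correlation time of the Ising 3-spin model on up to 192 spins. They found $\ln\tau\propto N$, as predicted by Ioffe, Lopatin and Sherrington [2], and fitted the coefficient. For the spherical model, barriers and instantons have since been studied by non-rigorous methods [3].

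Rigorous work has given lower bounds. Ben Arous and Jagannath [4] deduced exponentially small spectral gaps from barriers for the overlap. Gamarnik, Jagannath and Kızıldağ [5] proved that the Gibbs measure shatters for large $p$. El Alaoui [6] extended this, to leading order, down to the predicted [7] dynamical inverse temperature
$$\theta=\sqrt{2\ln p/p}.$$
Kouraich and Warzel [8] proved exponentially slow mixing from the worst start at still higher temperatures. These arguments use bottlenecks at a fixed overlap and do not identify the rate. A sharp rate is known for the spectral gap of the random energy model [9], whose energies are independent.

Here we determine the rate of the correlation time measured in [1], when $N\to\infty$ and then $p\to\infty$. At inverse temperature $\beta=b\theta$, with $b\ge1$, it is
$$\frac{\ln\tau}{N}=\theta^2\,[\,b(b-1)-s(b)+o(1)\,],\qquad s(\cosh\lambda)=\frac\lambda4-\frac{1-e^{-2\lambda}}8. \tag{1}$$

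The next section defines the model, and the third collects static estimates. The fourth states the main theorem, which also covers the spin glass phase, and proves both bounds.

## The Model and the Dynamics

For $\sigma\in\{\pm1\}^N$ let
$$H(\sigma)=\Big(N\Big/\tbinom Np\Big)^{1/2}\sum_{\#I=p}J_I\prod_{i\in I}\sigma_i ,$$
where the $J_I$ are independent uniform signs. The Gibbs measure is $\pi=e^{\beta H}/Z$. In the units of [1], $\beta=1/(\sqrt2\,T)$. Each spin attempts a Metropolis flip at rate one.

Start the dynamics from $\pi$, and let $R$ denote the overlap. Define
$$q^c(t)=\mathbb E\,R(\sigma(0),\sigma(t))-\bar q ,$$
where $\bar q$ is the mean overlap of two Gibbs samples. Both averages include the disorder. By reversibility $q^c$ is decreasing. As in [1], for $0<X<1$ we define $\tau_X$ by $q^c(\tau_X)=Xq^c(0)$.

Two configurations at Hamming distance $d$ have *rescaled distance* $\lambda=2pd/N=p(1-R)$. Their energies have covariance $N\kappa(\lambda)$, where
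$$\kappa(\lambda)=(1-\lambda/p)^p+O(1/N). \tag{2}$$
The error is $1/N$ times a polynomial in $\lambda$ with coefficients bounded in $N$, so (2) may be differentiated.

For linear forms in $J$, write $\langle U,U'\rangle$ for the covariance and $|U|^2$ for the variance. We always have $\mathbb Ee^U\le e^{|U|^2/2}$. Suppose that $U$ and $U'$ have the form $\sum a_jH(z_j)$, with $\sum|a_j|$ bounded in $N$. Expanding $\ln\cosh$ gives
$$\ln\mathbb Ee^U=\tfrac12|U|^2+O(N^{2-p}). \tag{3}$$
Under the law tilted by $e^U$, the couplings stay independent. The form $U'$ then has mean $\langle U,U'\rangle+o(1)$, and by Hoeffding's lemma it is sub-Gaussian with variance proxy $|U'|^2$.

The limit $N\to\infty$ is always taken first. "W.h.p." means with probability tending to one in this limit. Bounds on expectations are converted to w.h.p. bounds by Markov's inequality, at the cost of a factor $e^{o(N)}$.

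## Static Behavior

Put $\beta_*=\sqrt{2\ln2}$ and $E=\min(\beta,\beta_*)$. Fix $\beta_{\max}\ge1$. The first lemma is standard (compare [10]).

**Lemma 1.** *Given $\eta>0$, for $p$ large and $\beta\le\beta_{\max}$, w.h.p.*
$$N^{-1}\ln Z\ge\ln2+\beta E-E^2/2-\eta,\qquad \pi(|H/N-E|>\eta)=o(1).$$
*For $\beta\le1$, the threshold on $p$ does not depend on $\eta$.*

*Proof.* Let $\beta\le\beta_*-\eta'$, and restrict $Z$ to configurations with $H\le\beta N+N^{2/3}$. The mean is unchanged to exponential order. Tilting both energies with parameter $\beta/(1+|R|^p)$ bounds the normalized second moment by
$$\exp\Big(N\max_R\Big[\frac{\beta^2|R|^p}{1+|R|^p}-\mathcal I(R)\Big]+o(N)\Big).$$
Here $\mathcal I(R)\ge R^2/2$ is the rate function of a mean of signs.

The bracket is negative near $|R|=1$, since $\beta^2/2<\ln2$. It is nonpositive elsewhere for large $p$. The Paley–Zygmund and bounded difference inequalities give $N^{-1}\ln Z\to\ln2+\beta^2/2$, and convexity in $\beta$ locates the energy.

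For larger $\beta$, use that the law of $H$ under $\pi$ increases with $\beta$, and that $\max H\le(\beta_*+\eta')N$ w.h.p. ∎

For bounded $\lambda$, a sphere of rescaled radius $\lambda$ has at most $\exp[\theta^2N(\lambda/4+o_p(1))]$ points. Let $0\le v\le E'$. A Chernoff bound with the form $(E'-v\kappa)H(\sigma)+vH(z)$ gives, for pairs at distance $\lambda$,
$$\mathbb E\,\#\{(\sigma,z):H(\sigma)\ge E'N,\ H(z)\ge(\kappa E'+v)N\}\le2^Ne^{N[\theta^2(\lambda/4+o_p(1))-E'^2/2-v^2/2]}. \tag{4}$$
For $v=0$ the condition on $z$ can be dropped.

**Lemma 2.** *As $p\to\infty$, $\;p\liminf_Nq^c(0)\to\infty$, uniformly in $\beta\le\beta_{\max}$.*

*Proof.* The quantity $p\,q^c(0)$ is the mean rescaled distance between two Gibbs samples.

For $\beta\le1$, typical configurations have weight at most $e^{-0.19N}$. A ball of Hamming radius $N/100$ has at most $e^{0.06N}$ points. So two samples are w.h.p. at least $N/100$ apart.

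For $\beta>1$, approximate integration by parts shows that the mean of $H/N$ equals $\beta$ times the mean of $1-R^p$, up to $o(1)$. The former mean exceeds $0.9$, and $1-R^p\le\min(\lambda,2)$. Hence $\lambda\ge\ell_1:=1/(4\beta_{\max})$ with probability at least $\ell_1$.

Fix any $\ell_2$. For large $p$, Lemma 1 and (4), with $E'=E-\eta$ and $v=(1-\kappa)E'$, show that $\lambda\in[\ell_1,\ell_2]$ has vanishing probability. The mean distance is therefore at least $\ell_1\ell_2-o(1)$. ∎

## Dynamical Behavior

With $s$ as in (1), define
$$B(\beta)=\beta(E-\theta)-\theta^2s(E/\theta).$$

**Theorem.** *Fix $X\in(0,1)$, $\varepsilon>0$ and $\beta_{\max}$. There is $p_0$ such that, for all $p\ge p_0$ and $\theta\le\beta\le\beta_{\max}$,*
$$\limsup_{N\to\infty}\Big|\frac{\ln\tau_X}N-B(\beta)\Big|\le\varepsilon\beta E .$$

We reduce each bound to a statement about paths of single flips.

**Criterion L.** *Let $L$ be independent of $p$. Suppose that w.h.p. there is a set $W$, with $\pi(W)\le e^{-NB'}$, that meets every path from $\sigma$ to rescaled distance greater than $L$, for all $\sigma$ outside a set of vanishing Gibbs mass. Then $\liminf N^{-1}\ln\tau_X\ge B'$ for large $p$.*

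Indeed, the stationary process visits $W$ before time $t$ with probability at most $(1+Nt)\pi(W)$. While this is $o(1)$, we have $q^c(0)-q^c(t)\le L/p+o(1)$, and Lemma 2 applies.

**Criterion U.** *Suppose that w.h.p. there is a probability measure $\hat\pi$ with the following property. Uniformly over sets $W$ with $\pi(W)\le e^{-NB'}$, a pair drawn from $\pi\otimes\hat\pi$ is joined by a geodesic avoiding $W$ with probability $1-o(1)$. Then $q^c(N^4e^{NB'})\to0$.*

Indeed, $q^c(t)$ is the average of $\mathrm{Var}_\pi\phi_i$, where $\phi_i$ is the spin $\sigma_i$ evolved by the semigroup for time $t/2$. The spectral theorem bounds the Dirichlet form:
$$\sum_{\text{edges }zz'}\min(\pi(z),\pi(z'))\,(\phi_i(z)-\phi_i(z'))^2\le1/t .$$
Let $W$ contain the lighter endpoint of each edge across which $\phi_i$ changes by at least $N^{-2}$. Then $\pi(W)\le N^4/t$. Along a geodesic avoiding $W$, the function $\phi_i$ changes by at most $1/N$. Since $|\phi_i|\le1$, its variance tends to zero.

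Write $b=\beta/\theta$. We first treat $b\ge b_0$, for a large constant $b_0(\varepsilon)$. We then treat $1\le b\le b_0$, where all estimates will be uniform in $b$.

### Far below the dynamical temperature

**Proposition 3.** *Let $p\ge3$ and $\beta>0$. If $\pi(H>E'N)\to0$ in probability, then $q^c(e^{NB'})\to0$ for every $B'>\beta E'$. In particular this holds for every $B'>\beta\beta_*$.*

*Proof.* Fix $\eta>0$. Since $Z\ge2^N$, we may assume $-\eta N\le H(\sigma)\le E'N$. Take $\hat\sigma$ uniform, and set each spin to its value in $\hat\sigma$ at an independent uniform time in $[0,1]$. At time $a$ the mean of $H$ is $(1-a)^pH(\sigma)$.

Each directional derivative of the multilinear function $H$ at a vertex has variance proxy at most $p^2$. A net argument gives $|\nabla H|^2\le C_pN$ on the solid cube, w.h.p. By Efron–Stein, $H$ has variance $O(N)$ at each time. A fine finite grid of times and the gradient bound now show that $H\ge-2\eta N$ along the whole path, with probability $1-o(1)$.

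The kernel that resamples $j$ random spins is doubly stochastic. So the path meets $W\cap\{H\ge-2\eta N\}$ with probability at most $(N+1)\pi(W)e^{\beta(E'+2\eta)N}$. Apply Criterion U. ∎

For the lower bound, fix a small $\eta$ and put $L=\ln(1/\eta)$. Take the error in Lemma 1 much smaller than $\eta^2E^2$, and apply (4) with $v=\eta E$. For $b_0$ and $p$ large, it shows that $H\le2\eta EN$ on the whole sphere of radius $L$ around a typical $\sigma$.

Let $W$ be the union of these spheres. By (4) with $v=0$, we have $\pi(W)\le e^{-N\beta E(1-3\eta)}$. Since $B(\beta)/(\beta E)$ is close to one when $b_0$ and $p$ are large, the theorem follows for $b\ge b_0$.

### The lower bound for bounded $b$

Since $q^c(t)\ge q^c(0)-2t$, the bound is trivial for $b$ sufficiently close to one. Otherwise fix $1<x<x'<b$, with $x'$ close to one, and put
$$\mu=\frac{x(x'-x)}8,\qquad M=x^2s(b/x)+2\mu,\qquad L=\frac{4(M+2)}{x^2-1}.$$
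We count the points through which a path can leave the set $\{H\ge x'\theta N\}$. The difficulty is that a path may be exponentially long and may flip each spin many times.

Fix $\sigma$. For a set $A$ of sites, put $|A|=2p\,\#A/N$ and $f(A)=H(\sigma^A)/(\theta N)$, where $\sigma^A$ is $\sigma$ flipped on $A$. We only consider sets of size at most $3L$.

Let $\rho=e^{-2p/N}$. Define $v_A\in(\mathbb R^2)^{\otimes N}$ to have factor $\rho e_0+\sqrt{1-\rho^2}\,e_1$ on $A$ and $e_0$ elsewhere. Then $v_A\cdot v_{A'}=e^{-|A\triangle A'|}$. The orthogonal projection onto the span of $\{v_A:A\subset F\}$ is
$$P_Fv_A=e^{-|A\setminus F|}\,v_{A\cap F}.$$
The $v_A$ are linearly independent, so $f$ extends to a linear functional. Put $\mathrm{val}(a)=f(a)-\|a\|^2/2$.

A *certificate of complexity $k$ on $F$* is a combination of at most $k$ vectors $v_A$, $A\subset F$, whose absolute coefficients sum to at most $k$. For a small $\alpha>0$ and a large $k_*$, both independent of $p$, define
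$$G(F)=\max_{1\le k\le k_*}\max_a\,[\mathrm{val}(a)-\alpha\ln k],\qquad\delta(F)=\frac{x^2|F|}4-G(F)+\frac{b^2}2 .$$
The inner maximum is over certificates of complexity $k$ on $F$.

By (2) and Chernoff's bound, a fixed certificate has value at least $g$ with probability at most $e^{-\theta^2N(g-o_p(1))}$. Choosing its subsets of $F$ costs $e^{O(N/p)}=e^{o_p(1)\theta^2N}$. A fine net for its coefficients has polynomial size. Therefore
$$\mathbb E\,\#\{(\sigma,F):\mathrm{val}(a)\ge g+|F|/4\text{ for some certificate on }F\}\le2^Ne^{-\theta^2N(g-o_p(1))}. \tag{5}$$

Call $\sigma$ *regular* if $|f(\emptyset)-b|\le\alpha$ and every certificate on every $F$ has value at most $b^2/2+|F|/4+1$. By (5) and Lemma 1, regular configurations carry Gibbs mass $1-o(1)$.

For regular $\sigma$, the function $f$ is bounded, and maximizers in $G$ have $k\le e^{C/\alpha}$, with $C$ independent of $k_*$. We take $k_*$ much larger than this, so that the constructions below respect the cap.

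**Lemma 4.** *For regular $\sigma$ the following hold, with $\alpha'=O(\alpha\ln(1/\alpha))$.*

1. *$\delta(\emptyset)\le\alpha'$, $\;\delta(F)\ge(x^2-1)|F|/4-1$, and $\delta(F\cup F')\le\delta(F)+x^2|F'\setminus F|/4$.*
2. *$\delta(F\cup F')+\delta(F\cap F')\le\delta(F)+\delta(F')+\alpha'$.*
3. *Let $A'\subset F$. Suppose $A$ is reached from $A'$ by adding sites outside $F$ one at a time, with $f\ge x$ after each addition. Then*
$$\delta(F\cup A)\le\delta(F)-\tfrac x2\,(f(A)-f(A'))+\alpha' .$$
*If $F=\emptyset$, then also $\delta(A)\le x^2s(b/x)+\alpha'$.*

*Proof.* Part 1 follows from regularity and the monotonicity of $G$.

For part 2, take optimal certificates $a,a'$ on $F,F'$, with complexities $k\ge k'$. Put $a''=P_{F\cap F'}a'$. The vector $a'-a''$ is orthogonal to both $a$ and $a''$, so
$$\mathrm{val}(a+a'-a'')+\mathrm{val}(a'')=\mathrm{val}(a)+\mathrm{val}(a').$$
The new complexities are at most $3k$ and $k'$.

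For part 3, let $\ell=|A\setminus A'|$, and let $u(\lambda)=x\min(1,e^{\lambda-\lambda_1})$ for some $\lambda_1\ge0$. Divide the chain into $\lceil1/\alpha\rceil$ pieces of equal length $\Delta$, up to rounding. Let $v_j$ and $u_j$ be the vectors and the values of $u$ at the division points. Add to the optimal certificate on $F$ the vector
$$\sum_ju_j\,\frac{v_j-e^{-\Delta}v_{j-1}}{1+e^{-\Delta}} .$$
Its summands are orthogonal to each other and to the old certificate. The interior $v_j$ have nonnegative coefficients, so we may use $f\ge x$ there. The value increases by at least
$$\tfrac12u(\ell)f(A)-\tfrac12u(0)f(A')+\tfrac12x^2(\ell-\lambda_1)_+-\tfrac14\int_0^\ell u^2-O(\alpha).$$

Taking $\lambda_1=0$ gives the first claim. For the second, take $x\cosh\lambda_1=b$ and use $f(A)\ge x$. The resulting bound on $\delta(A)$ has derivative $(x-u(\ell))^2/4\ge0$ in $\ell$. For $\ell\ge\lambda_1$ it equals $x^2s(b/x)$, up to $\alpha'$. ∎

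The next lemma is the main step. It shows that the errors $\alpha'$ do not accumulate along a path. Our use of submodularity to make a path monotone is modeled on the graph searching argument of Bienstock and Seymour [11].

**Lemma 5.** *Let $\alpha$ be small and $\sigma$ regular. Let $\emptyset=A_0,A_1,\dots,A_t$ be any path of single flips along which $f\ge x'$. Then $A_t$ is contained in a set $K_t$ with $|K_t|\le L$ and $\delta(K_t)\le M-\mu$.*

*Proof.* Put $K_0=\emptyset$. Given $K_i$, make two choices.

- Let $K_i^+$ minimize $\delta$ among the sets that can be grown from $K_i\cup A_{i+1}$, one site at a time, keeping $\delta\le M$.
- Let $K_{i+1}$ minimize $\delta$ among the sets between $A_{i+1}$ and $K_i^+$.

Assume inductively that $\delta(K_i)\le M-\mu$ for $i<t$. By Lemma 4(1), all the sets constructed have size at most $L$.

*Step 1: stability.* Put $r=2\mu/x^2$. By Lemma 4(1), every enlargement of $K_i^+$ by size at most $r$ can be grown from it. Such an enlargement therefore does not decrease $\delta$. Apply Lemma 4(2) first with $K_i^+$ and then with $K_{i+1}$, using the minimality of each. For $i<t$ and $|F|\le L$ we obtain
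$$|F\setminus K_i^+|\le r\quad\Longrightarrow\quad\delta(F\cap K_{i+1})\le\delta(F)+2\alpha'. \tag{6}$$
Put $\chi=\mu/(2L)$. Choose $r'>0$, and then $\alpha$, so small that
$$r'+\frac{2\alpha'+x^2r'/4}{\chi}\le r,\qquad2\alpha'(1+L/r')\le\frac\mu2 .$$

*Step 2: persistent subsets.* Put $Y_t=K_t$ and work backwards. Set $Y_i=Y_{i+1}\cap K_i$ if $|Y_{i+1}\setminus K_i|>r'$, and $Y_i=Y_{i+1}$ otherwise. Each $Y_i$ is an intersection of at most $1+L/r'$ sets $K_j$ with $j\ge i$. Also $|Y_i\setminus K_j|\le r'$ for $i\le j\le t$.

Let $Q$ be any set in the growth sequence from $K_i$ to $K_i^+$, and put $Y=Y_{i+1}\cap Q$. We claim that
$$\delta(Y)\le M+\mu. \tag{7}$$
Let $F$ minimize $\delta(F)+\chi|F|$ over $Y\subset F\subset Q$. Then $\delta(F)\le M+\mu/2$.

We show by induction that $|F\setminus K_j|\le r$ for $i<j\le t$. The hypothesis $|F\setminus K_{j-1}^+|\le r$ of (6) holds for $j=i+1$ because $F\subset Q$, and afterwards by the preceding case. So $F'=(F\cap K_j)\cup Y$ satisfies
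$$\delta(F')\le\delta(F)+2\alpha'+x^2r'/4.$$
Minimality of $F$ gives $\chi|F\setminus F'|\le2\alpha'+x^2r'/4$. Hence $|F\setminus K_j|\le r$.

Now intersect $F$ successively with the sets $K_j$ that define $Y_{i+1}$. The result is $Y$, and (6) applies at each of these at most $1+L/r'$ steps. This proves (7).

*Step 3: a monotone chain.* Whenever $Y_i\ne Y_{i+1}$, the sets $Y_{i+1}\cap Q$ grow site by site from $Y_i$ to a set missing at most $r'$ of $Y_{i+1}$. Add the missing sites in any order. Also $|Y_0|\le r'$, so we can grow $Y_0$ from $\emptyset$ in any order. Concatenating, we get a chain
$$\emptyset=F_0\subset F_1\subset\dots\subset F_m=K_t$$
of single additions, with $\delta(F_j)\le M+2\mu$ throughout.

*Step 4: conclusion.* If $f(A_t\cap F_j)\ge x$ for all $j$, Lemma 4(3) gives $\delta(A_t)\le M-2\mu+\alpha'$.

Otherwise take the last $j$ with $f(A_t\cap F_j)<x$. The remaining sites of $A_t$ lie outside $F_j$, and $f(A_t)\ge x'$. Lemma 4(3) gives $\delta(F_j\cup A_t)\le M+2\mu-4\mu+\alpha'$.

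In both cases some set between $A_t$ and $K_t$ has $\delta\le M-\mu$. By minimality, so does $K_t$. ∎

Consider a path that starts at a regular $\sigma$. By Lemma 5, it reaches distance greater than $L$ only after visiting a point $z$ with $H(z)<x'\theta N$. The first such point is $z=\sigma^A$, where $A\subset F$ for some $F$ with $|F|\le L$ and $\delta(F)\le M$. In particular $G(F)\ge b^2/2-M+|F|/4$.

Let $W$ be the set of all these exit points, over all regular $\sigma$. The choice of $A$ within $F$ costs $e^{O(N/p)}$. By (5) and Lemma 1, w.h.p.
$$\pi(W)\le\#W\,\frac{e^{\beta x'\theta N}}Z\le\exp\big[-\theta^2N\,(b^2-bx'-M-o_p(1))\big].$$
As $x'\downarrow1$, $M$ tends to $s(b)$. Criterion L gives the lower bound in the theorem.

### The upper bound for bounded $b$

We build a flow of geodesics with a prescribed energy profile. Fix $x<1$ close to one, and define $\lambda_0$ by $x\cosh\lambda_0=b$. Put
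$$y(\lambda)=x\cosh\big((\lambda_0-\lambda)_+\big),\qquad u=y+y'=xe^{-(\lambda_0-\lambda)_+},\qquad\bar u=y-y'=xe^{(\lambda_0-\lambda)_+}.$$
Constants $C$ depend only on $x$ and $b_0$. Choose $\eta>0$ and $0<c<\eta^2/5$ so that $x^2+C\eta+3c<1$. From now on $r=(\ln p)^2/p$.

**The weights.** Let $\gamma=(\gamma_0,\dots,\gamma_n)$ be a geodesic with $N/3\le n\le2N/3$. Write $H_j=H(\gamma_j)$ and $y_j=y(2pj/N)$. Define the innovations and their target values by
$$g_j=\frac{H_j-\rho H_{j-1}}{\sqrt{N(1-\rho^2)}},\qquad t_j=\frac{\theta N(y_j-\rho y_{j-1})}{\sqrt{N(1-\rho^2)}}=(u+o(1))\sqrt{2\ln p}.$$
Exchanging $j$ and $j-1$ defines the reversed quantities $\bar g_j$ and $\bar t_j$, with $\bar u$ in place of $u$. Put
$$T=\theta y_0H_0+\sum_jt_jg_j,\qquad w(\gamma)=e^T/\mathbb Ee^T .$$
Then $T=\theta\sum a_jH_j$, with $|a_0|,|a_n|\le C$ and $|a_j|\le Cp/N$ for the other $j$.

Direct substitution gives
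$$\theta y_{j-1}H_{j-1}+t_jg_j=\theta y_jH_j+\bar t_j\bar g_j. \tag{8}$$
So, for every $k$, $T$ equals $\theta y_kH_k$ plus the weighted innovations oriented away from $\gamma_k$.

We need three consequences of (2).

**(a)** Let a step with innovation $g$ start at overlap $R$, and rescaled distance $\lambda$, from $z$. Then $|\langle g,H(z)\rangle|\le2\sqrt p\,|R|^{p-1}+o(1)$. If the step moves away from $z$, this covariance is $-\lambda R^{p-1}/\sqrt p+o(1)$.

**(b)** Orient the steps of $\gamma$ away from one of its points. The covariance matrix of the innovations is the identity plus a matrix with absolute row sums $O(1/p)$. Indeed, the off-diagonal entries are asymptotic to $p/N$ times $\kappa-\kappa''$ or $\kappa+2\kappa'+\kappa''$. Both functions have absolute integral $O(1/p)$ over $[0,4p/3]$.

**(c)** From (a), (b) and (8), $\langle T,H_j\rangle=\theta N(y_j+O(1/p))$ and $\langle T,g_j\rangle=t_j+O(\sqrt{\ln p}/p)$. The same holds for reversed steps.

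Let $\zeta$ be $p^{-1-c}$ or $p^{-1}$. Call $\gamma$ *good* if $|H_j-\theta Ny_j|\le\eta\theta N$ for all $j$, and
$$\sum_{j\in\mathcal J}(g_j-t_j-\eta\sqrt{\ln p})_+\le p^{-c}\,\#\mathcal J+\zeta N$$
for every interval $\mathcal J$ and both orientations. Then
$$\mathbb E[w(\gamma);\ \gamma\text{ not good}]\le e^{-\zeta N}. \tag{9}$$
For the first condition this follows from (c) and Hoeffding's inequality. For the second, apply a Chernoff bound with parameter $\eta\sqrt{\ln p}/2$ to each subset of $\mathcal J$. By (b) and (c), the exponential moments sum to at most $(1+p^{-\eta^2/5})^{\#\mathcal J}$, which suffices.

**Pairs of paths.** We use two ensembles of uniformly random geodesics of length $n$.

- In the *bridge* ensemble both endpoints are fixed. We put $T_0=\theta(bH_0+xH_n)$ and $\zeta=p^{-1-c}$.
- In the *$k$-pinned* ensemble only $\gamma_k$ is fixed. We put $T_0=0$ and $\zeta=p^{-1}$.

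Call the fixed points *pins*. Orient each step away from its nearest pin, and drop the bars. Put $w_0=e^{T_0}/\mathbb Ee^{T_0}$, and for two paths in the same ensemble let
$$\Phi=\mathbb E[w(\gamma)w(\gamma')/w_0;\ \gamma'\text{ good}].$$
Call a point *close* if it is within Hamming distance $rN$ of $\gamma$ or of $-\gamma$. Let $D$ be the largest number of steps from a close point of $\gamma'$ to its nearest pin. Finally put $S(\lambda)=\frac14\int_0^\lambda(x^2-u^2)$ and $S_k=S(2pk/N)$.

**Lemma 6.** *Let $p$ be large, fix $\gamma$, and let $\mathrm{Av}$ average over $\gamma'$. For bridges, with some $c'=c'(\eta)>0$,*
$$\mathrm{Av}\,\Phi\le\exp(Np^{-1-c}\ln^4p),\qquad\mathrm{Av}[\Phi;\,D>8rN]\le e^{-c'rN}.$$
*In the $k$-pinned ensemble,*
$$\mathrm{Av}\,\Phi\le\exp[\theta^2N(b^2/2-S_k+C\eta)].$$

*Proof.* Suppose $D=d$. For a bridge, call the steps within $p^{-c}N$ of the middle *central*. Call a step of $\gamma'$ *active* if it is not central and starts within $d$ steps of its pin.

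Let $\mathcal S$ be the set of active steps that move towards some point of $\pm\gamma$ lying within $rN$ of their start. Put $U=\sum_{\mathcal S}t_jg_j'$, adding $\theta y_kH_k$ in the pinned case. By (c), on the good event $U\le\langle T',U\rangle+\mathrm{err}$, where
$$\mathrm{err}=C\eta\ln p\,\#\mathcal S+C\sqrt{\ln p}\,(p^{-c}d+\zeta N).$$
In the pinned case we add $C\eta\theta^2N$ to err. Insert this bound for $U$ in $\Phi$ and apply (3). Expanding the square gives
$$\ln\Phi\le\tfrac12|U|^2+\langle T-T_0,\,T'-T_0-U\rangle+\mathrm{err}+o(1). \tag{10}$$

By (a) and (b), $|U|^2\le(1+\eta)\sum_{\mathcal S}t_j^2$, plus $\theta^2Ny_k^2$ in the pinned case. For a bridge, correlations across the central part are smaller than any power of $p$.

For the cross term, note that the points of $\gamma$ within rescaled distance $\ell$ of any point have total weight $\sum|a_j|\le C(1+\ell)$. Three kinds of terms remain in $T'-T_0-U$.

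- An active step outside $\mathcal S$ contributes at most $C\ln p/p$, by (a).
- A step that is neither active nor central contributes at most $p^{-10}$, since it does not start at a close point.
- For a bridge, (8) leaves the central steps and a term $-\theta xH(\gamma'_{\lfloor n/2\rfloor})$. Their total coefficient is at most $C\theta p^{1-c}$, so they contribute at most $Cp^{-c}N\ln p$. They contribute at most $Np^{-10}$ unless a central point is close, which forces $d\ge N/7$.

Thus
$$\ln\Phi\le\sum_{j\in\mathcal S}\big(\tfrac12t_j^2+C\eta\ln p\big)+Cp^{-c}\ln p\,(d+N/p), \tag{11}$$
with the extra term $\theta^2N(y_k^2/2+C\eta)$ in the pinned case.

Keep $d$ fixed in the definition of $\mathcal S$, and reveal the active steps outwards from the pins. The points of $\pm\gamma$ within $rN$ of the current position lie in one segment of length at most $2rN$. So at most $3rN$ choices of the next site put the step in $\mathcal S$. At least $p^{-c}N$ choices are available.

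Consider the exponential moment of $1+\eta$ times the sum in (11). A step with $t_j\le(x+o(1))\sqrt{2\ln p}$ multiplies it by at most
$$1+3rp^{\,c+x^2+C\eta}\le\exp(p^{-c}).$$
This covers all steps except the backward steps before $\lambda_0$ in the pinned case. Each of those costs an additional factor at most $p^{\bar u^2-x^2}$. Their product is
$$\exp\Big[\frac{\theta^2N}4\int_0^{2pk/N}(\bar u^2-x^2)+o(N)\Big].$$
Since $\bar u^2-u^2=-4yy'$, we have $y_k^2/2+\frac14\int_0^{2pk/N}(\bar u^2-x^2)=b^2/2-S_k$.

It remains to sum over $d$. A point of $\gamma'$ at $d$ steps from its pin differs from the pin on a uniform $d$-subset of a set of size at least $3d/2$. Let $d\ge8rN$. To be within $rN$ of a given point, this subset must share $7d/8$ sites with a given $d$-subset, while the mean is at most $2d/3$. Hoeffding's inequality gives $\Pr(D=d)\le CNe^{-d/12}$.

Apply Hölder's inequality with exponent $1+\eta$ on each event $\{D=d\}$. For $d>8rN$ this probability dominates the error $Cp^{-c}d\ln p$. For $d\le8rN$ the error is at most $CNp^{-1-c}\ln^3p$. Summing over $d$ proves the lemma. ∎

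**Most endpoints are joined.** For a bridge, let $Z_0$ be the average of $w(\gamma)/w_0$ over $\gamma$. Let $\mathbb P_0$ be the disorder law tilted by $w_0$, which is a product measure. Put $\omega=p^{-1-c/3}$.

**Lemma 7.** *For large $p$, $\;\mathbb P_0(Z_0\le e^{-\omega N})\le e^{-N/p^2}$.*

*Proof.* We use a lower tail argument due to Talagrand, applied to directed polymers by Carmona and Hu [12].

Let $\mathcal A$ be the event that good paths contribute at least $1/4$ to $Z_0$, and that pairs of good paths with $D>8rN$ contribute at most $e^{-c'rN/2}$ to $Z_0^2$. By (9), Lemma 6, and the Paley–Zygmund and Markov inequalities,
$$\mathbb P_0(\mathcal A)\ge\tfrac1{32}\exp(-Np^{-1-c}\ln^4p).$$

For $J\in\mathcal A$, let $m$ be the average of the coefficient vector of $T-T_0$ over good paths, with probabilities proportional to $w$. When $D\le8rN$, we have $|\langle T-T_0,T'-T_0\rangle|\le C\theta^2N\ln^2p$. The other pairs have negligible weight, so $|m|^2\le C\theta^2N\ln^2p$. Jensen's inequality gives, for every $J'$,
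$$\ln Z_0(J')\ge-\ln4+m\cdot(J'-J).$$

Talagrand's convex distance inequality [13] states the following for a product measure. Suppose that each $J\in\mathcal A$ has a unit vector $a\ge0$ with $\sum_{I:J_I\ne J'_I}a_I\ge h$ for all $J'\in\mathcal B$. Then $\mathbb P_0(\mathcal A)\mathbb P_0(\mathcal B)\le e^{-h^2/4}$.

Take $\mathcal B=\{Z_0\le e^{-\omega N}\}$ and $a_I=|m_I|/|m|$. We get $h^2\ge Np^{-1-2c/3}/(C\ln^3p)$, which is much larger than $-\ln\mathbb P_0(\mathcal A)$ and than $N/p^2$. ∎

**Completion of the proof.** Let $\hat\pi$ be the Gibbs measure at inverse temperature $x\theta$. By Lemma 1, w.h.p.
$$\pi(\sigma)\hat\pi(\hat\sigma)\le4^{-N}w_0\exp\big[N\theta^2bx\,|R(\sigma,\hat\sigma)|^p+o(N)\big]. \tag{12}$$
Taking expectations shows that pairs with $|R|>1/3$ have vanishing mass. For the other pairs, the last factor is at most $e^{N3^{-p}}$. By Lemma 7, pairs with $Z_0\le e^{-\omega N}$ also have vanishing mass.

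Choose two independent uniform endpoints and a uniform geodesic between them. Let $\mathcal M$ be this law multiplied by $w(\gamma)$ and restricted to $|R|\le1/3$. By (12), for any $W$, the pairs all of whose geodesics meet $W$ have $\pi\otimes\hat\pi$ mass at most
$$o(1)+e^{2\omega N}\,\mathcal M(\gamma\text{ meets }W). \tag{13}$$

We now use goodness with $\zeta=1/p$. By (9), paths that are not good have $\mathcal M$-mass at most $e^{-N/(2p)}$, w.h.p.

For each $n$ and $k$, restrict $\mathcal M$ to good paths of length $n$. Let $\psi$ be the resulting density of $\gamma_k$ with respect to the uniform measure. By Lemma 6, w.h.p. and for all $n,k$,
$$2^{-N}\sum_z\psi(z)^2\le\exp[\theta^2N(b^2/2-S_k+C\eta)].$$
The density $\psi$ is supported on $\{H\ge(y_k-\eta)\theta N\}$. Since $Z\le2^Ne^{\beta^2N/2+o(N)}$ w.h.p., the part of $W$ in this set has uniform measure at most
$$\pi(W)\exp[\theta^2N(b^2/2-by_k+C\eta)].$$
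The Cauchy–Schwarz inequality gives, simultaneously for all $W$,
$$\Big(2^{-N}\sum_{z\in W}\psi(z)\Big)^2\le\pi(W)\exp[\theta^2N(b^2-by_k-S_k+C\eta)].$$

For $a=\lambda_0-\lambda\ge0$, the derivative of $by+S$ is $-x\sinh a\,(b-xe^{-a}/2)\le0$. After $\lambda_0$ the function is constant. Its minimum is therefore $bx+x^2s(b/x)$.

Since $\omega\ll1/p\ll\eta\theta^2$, the bound (13) tends to zero uniformly over all $W$ with
$$\pi(W)\le\exp\big[-\theta^2N\big(b^2-bx-x^2s(b/x)+(C+1)\eta\big)\big].$$
Apply Criterion U and Lemma 2, with $x$ close to one and then $\eta$ small. This completes the proof of the theorem. ∎

## Conclusions

For large $p$, we have proved the law $\ln\tau\propto N$ of [1] and determined its coefficient, which to this accuracy does not depend on the threshold $X$. The term $\beta(E-\theta)$ is the Arrhenius cost of moving from the equilibrium energy to the level $\theta$. The term $\theta^2s(E/\theta)$ is the entropy of the exit points at that level.

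The theorem resolves both terms when $\beta$ is of order $\theta$. Near the dynamical transition,
$$b(b-1)-s(b)=\tfrac12(b-1)+O\big((b-1)^{3/2}\big).$$
The limiting barrier thus opens linearly, and entropy removes half of the Arrhenius cost. At fixed $\beta$, the theorem resolves only the leading term $\beta\min(\beta,\sqrt{2\ln2})$.

The value of $p_0$ is not explicit. For $p=3$ we obtain only the upper bound of Proposition 3, and we do not determine the coefficient there.
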